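\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}{Assumption}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\op}{\mathrm{op}}
\newcommand{\F}{\mathrm{F}}

\begin{document}
\title{Instance-Optimal Nonparametric Testing and Early Stopping\\ in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tests based on early stopping are known to be minimax optimal over kernel classes. This leaves open how much any other test can gain at a given alternative. We answer this question for rotation-invariant tests in binary regression on the sphere in $\R^d$. For every regression function we give a formula for the optimal sample size, up to a factor polynomial in $\log d$ and in the effective degree of the function. No low-rank or multi-index structure is assumed. The optimum is always attained by searching for a single linear subspace and applying a kernel test that treats all other directions alike. Early-stopped gradient descent attains the term of the formula that requires no search, and at no alternative does a low-order statistic improve on its exponent. Its stopping rule is sharp: a signal of degree $j$ is detected with order $d^{j/2}$ observations exactly when the number of iterations lies between $d^{j-1/4}$ and $d^{j+3/4}$.
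\end{abstract}

\noindent{\bf Key Words:} early stopping, instance optimality, nonparametric testing, rotation invariance, sharp stopping rule.

\section{Introduction}
Stopping gradient descent before it converges is a standard way to regularize a kernel estimator (\cite{yao}, \cite{rwy}). Liu and Cheng \cite{lc} showed that the squared norm of a suitably stopped iterate is a minimax optimal test statistic, and related guarantees hold for general spectral filters (\cite{hsl}). These are worst-case statements over a class defined by the kernel. In high dimensions kernel tests can need very many observations (\cite{yz}), and tests with learned features are often used instead (\cite{deep}). It is natural to ask what such tests can achieve. \emph{Given an alternative $f$, how many observations does the best test need, and what structure in $f$ allows it to beat a kernel test?}

A test that knows $f$ exactly faces a trivial problem. We therefore require invariance under rotations of the covariates. Inner-product kernel tests have this property, and so do tests built from fully connected networks trained by gradient descent from a Gaussian initialization. An invariant test that detects $f$ detects every rotation of $f$. This is a familiar source of lower bounds in learning theory (\cite{ng}, \cite{lza}, \cite{ab}).

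Thresholds for such problems have been found for particular families. Examples include spiked tensors (\cite{mrz}, \cite{pwb}) and functions of a bounded number of linear projections (\cite{dplb}, \cite{lm}), where order $d$ observations typically suffice. At the other extreme, \cite{lza} gives a target that invariant algorithms need order $d^2$ observations to learn. With permutations in place of rotations, the analogous problem of an arbitrary planted subgraph is studied in \cite{yzz} and \cite{eh}. We know of no corresponding result for an arbitrary function under rotations.

Our main result is that the optimal sample size at $f$ is
\begin{equation}\label{eq:psi}
\Psi(f)=\inf_{(U,V)}\frac{s_U+\sqrt{s_U\dim V}}{\|P_Vf\|^2},\qquad s_U=1+d\dim U,
\end{equation}
up to a factor polynomial in $\log d$ and in the effective degree of $f$. Here $U$ is a subspace of $\R^d$, and $V$ is a space of functions preserved by the rotations that fix $U$. The quantity $s_U$ is the cost of searching for $U$, and $\dim V$ is the number of degrees of freedom of the kernel test applied afterwards. Thus, for smooth $f$, learning one linear projection is all the feature learning that testing ever requires, even if $f$ is a deep composition involving all $d$ coordinates. The best $U$ can be much smaller than the span of the directions on which $f$ depends; see Section \ref{sec:ex}.

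We then locate early stopping within this formula. Without knowledge of $f$, it attains the value given by $U=\{0\}$. By the method that \cite{lm} uses for multi-index models, we show that this value is the threshold for low-order statistics at every $f$. Finally, we determine exactly which stopping times attain it.

\section{Background and Problem Formulation}
\subsection{Nonparametric regression on the sphere}
Let $d\ge3$. We observe independent pairs $(x_i,y_i)$, $i=1,\dots,n$, with
\begin{equation}\label{eq:model}
x_i\sim\mathrm{Unif}(\mathbb S^{d-1}),\qquad y_i\in\{-1,1\},\qquad \E[y_i\,|\,x_i]=f(x_i).
\end{equation}
Write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(\mathbb S^{d-1})$ under the uniform distribution, and $P_V$ for the orthogonal projection onto a subspace $V$. We have $L^2=\bigoplus_{\ell\ge0}\cH_\ell$, where $\cH_\ell$ consists of the spherical harmonics of degree $\ell$. Let $N_\ell=\dim\cH_\ell$, let $Z_\ell$ be the reproducing kernel of $\cH_\ell$, and put $f^{(\ell)}=P_{\cH_\ell}f$. The \emph{effective degree} $k(f)$ is the smallest integer $k\ge1$ such that
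\begin{equation}\label{eq:degree}
\sum_{\ell>k}\|f^{(\ell)}\|^2\le\frac{\|f\|^2}{400d^2}.
\end{equation}

The group $G=SO(d)$ acts by $(Of)(x)=f(O^\top x)$. For a subspace $U\subset\R^d$, let $G_U$ be the subgroup fixing every vector of $U$. The infimum in (\ref{eq:psi}) runs over all $U$ and all nonzero finite-dimensional $V\subset L^2$ with $OV=V$ for $O\in G_U$. Clearly $\Psi(Of)=\Psi(f)$. Define also
$$
\Psi_0(f)=\inf_{\ell\ge0}\frac{\sqrt{N_\ell}}{\|f^{(\ell)}\|^2}.
$$
The choices $(U,V)=(\{0\},\cH_\ell)$ and $(U,V)=(\R^d,\R f)$ give
\begin{equation}\label{eq:basic}
\Psi(f)\le2\Psi_0(f),\qquad\Psi(f)\le3d^2/\|f\|^2 .
\end{equation}

\subsection{Gradient descent algorithms}
Let $K=\sum_\ell\mu_\ell Z_\ell$ be an inner-product kernel, and let $\mathsf K$ be its integral operator on $L^2$.

\begin{Assumption}\label{as:kernel}
We have $\sum_\ell N_\ell\mu_\ell\le1$, and $\mu_\ell\ge c_\ell d^{-\ell}$ for constants $c_\ell>0$ not depending on $d$.
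\end{Assumption}

The Gaussian kernel $\exp(-|x-x'|^2/2)$ is an example. Expanding it in powers of $x^\top x'$ shows that $\mu_\ell\ge e^{-1}/\{d(d+2)\cdots(d+2\ell-2)\}$.

We apply functional gradient descent with unit steps to the loss $\frac12\|g\|^2-\frac1n\sum_iy_ig(x_i)$:
$$
f_0=0,\qquad f_{t+1}=f_t-\mathsf Kf_t+\frac1n\sum_{i=1}^ny_iK(x_i,\cdot).
$$
Unlike the iteration in \cite{lc}, this one uses the known design distribution in the quadratic term. Solving the recursion in each $\cH_\ell$ gives
\begin{equation}\label{eq:iterate}
f_t=\frac1n\sum_{i=1}^ny_i\sum_{\ell\ge0}g_{t,\ell}Z_\ell(x_i,\cdot),\qquad g_{t,\ell}=1-(1-\mu_\ell)^t .
\end{equation}

\subsection{Nonparametric testing}
We test $H_0:f=0$. Fix $\alpha,\beta\in(0,1/2)$. A possibly randomized test is \emph{invariant} if its rejection probability, given the data, is unchanged when the same rotation is applied to all $x_i$. For $f\ne0$ with $|f|\le1$, let $n^*(f)$ be the smallest $n$ for which some invariant test has level $\alpha$ and power at least $1-\beta$ at $f$. The test may depend on $f$ and use unlimited computation. Since any test can be made invariant by first rotating the data at random, $n^*(f)$ is also the minimax sample size against $\{Of:O\in G\}$.

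Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend only on $\alpha,\beta$, on any displayed subscripts and, where it is used, on Assumption \ref{as:kernel}. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

\section{Main Results}
\subsection{Instance-optimal testing}

\begin{Theorem}\label{thm:main}
For every $d\ge3$ and every nonzero $f:\mathbb S^{d-1}\to[-1,1]$, with $k=k(f)$,
$$
\frac{c\,\Psi(f)}{k^{31}(\log d)^9}\le n^*(f)\le C\,\Psi(f)\log(kd).
$$
\end{Theorem}

We have not tried to optimize the exponents. The upper bound comes from scanning over the possible positions of $U$. The lower bound follows by the second moment method of \cite{ing} from the next inequality, which is the core of the paper. It says that the pairs $(U,V)$ account for the whole exponential tail of the correlation between a function and a random rotation of itself.

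\begin{Theorem}\label{thm:overlap}
Let $f\in L^2$ be nonzero, let $k=k(f)$, and let $O$ be uniform on $G$. For all $p\ge1$,
$$
\|\ip{f}{Of}\|_p\le Cp\,\frac{k^{31}(\log d)^9}{\Psi(f)} .
$$
\end{Theorem}

Theorem \ref{thm:main} takes the following form under the two usual types of spectral decay.

\begin{Corollary}[Polynomial decay]\label{cor:poly}
If $\sum_\ell(1+\ell)^\gamma\|f^{(\ell)}\|^2\le B\|f\|^2$ for some $\gamma>0$, then
$$
c_{\gamma,B}\,d^{-62/\gamma}(\log d)^{-9}\,\Psi(f)\le n^*(f)\le C_{\gamma,B}\,\Psi(f)\log d .
$$
\end{Corollary}

\begin{Corollary}[Exponential decay]\label{cor:exp}
If $\sum_\ell e^{\gamma\ell}\|f^{(\ell)}\|^2\le B\|f\|^2$ for some $\gamma>0$, then
$$
c_{\gamma,B}\,(\log d)^{-40}\,\Psi(f)\le n^*(f)\le C_{\gamma,B}\,\Psi(f)\log d .
$$
\end{Corollary}

In particular, $n^*(f)=\Psi(f)d^{o(1)}$ along any sequence of alternatives that satisfies the first condition for every $\gamma$, with $B$ depending only on $\gamma$.

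\subsection{Stopping rule for nonparametric testing}
Following \cite{lc}, consider the Wald-type statistic $D_{n,t}=\|f_t\|^2$. With $\Gamma_t=\sum_\ell N_\ell g_{t,\ell}^4$, its mean and variance under $H_0$ are
$$
\mu_{n,t}=\frac1n\sum_\ell N_\ell g_{t,\ell}^2,\qquad\sigma_{n,t}^2=\frac{2(n-1)}{n^3}\Gamma_t .
$$
For $n\ge2$ we inspect the statistic at times $1,d,d^2,\dots$ and stop at
\begin{equation}\label{eq:rule}
T^*=\min\Big\{t=d^j\le n^2:\ D_{n,t}-\mu_{n,t}\ge\sqrt{2^{j+1}/\alpha}\;\sigma_{n,t}\Big\}.
\end{equation}
We reject $H_0$ if this set is nonempty. The test is invariant and does not depend on $f$.

A statistic has \emph{order} $\kappa$ if it is a sum of square-integrable functions, each depending on at most $\kappa$ observations. This class contains all polynomials of degree $\kappa$ and all square-integrable $U$-statistics of order $\kappa$. Failure of such statistics is a standard form of evidence for computational hardness (\cite{kwb}, \cite{bbhls}), although it is not a proof of hardness.

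\begin{Theorem}\label{thm:stop}
Fix an integer $a\ge1$. Let $d\ge C_a$, and let $f:\mathbb S^{d-1}\to[-1,1]$ be nonzero.
\begin{enumerate}
\item[(a)] Under Assumption \ref{as:kernel}, the test (\ref{eq:rule}) has level $\alpha$. If $\Psi_0(f)\le d^a$ and $n\ge C_a\Psi_0(f)$, its power at $f$ is at least $1-\beta$.
\item[(b)] Let $2\le\kappa\le d^{1/16}$ and $n\le\varepsilon\kappa^{-16a}\min\{\Psi_0(f),d^a\}$. Every invariant statistic $F$ of order $\kappa$ satisfies
$$
(\E_fF-\E_0F)^2\le(e^{3\varepsilon}-1)\Var_0F .
$$
\item[(c)] Let $\Psi_1(f)$ be the infimum in (\ref{eq:psi}) over $U\ne\{0\}$. Then $\Psi(f)\asymp\min\{\Psi_0(f),\Psi_1(f)\}$, with absolute constants.
\end{enumerate}
\end{Theorem}

Parts (a) and (b) require no smoothness. They show that no statistic of order $d^{o(1)}$ separates $f$ from the null with polynomially fewer observations than early stopping needs. For multi-index models of bounded index, a bound of the form (b) is due to \cite{lm}, whose authors also announce a treatment of general compact groups. By (c) and Theorem \ref{thm:main}, the gain available to unrestricted tests is $\max\{1,\Psi_0(f)/\Psi_1(f)\}$, up to the factors in that theorem.

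\subsection{Sharpness of the stopping rule}
Let $\phi_{n,t}=I(D_{n,t}-\mu_{n,t}\ge\sigma_{n,t}/\sqrt\alpha)$ be the level $\alpha$ test at a single time $t\ge1$.

\begin{Theorem}\label{thm:sharp}
Suppose Assumption \ref{as:kernel} holds. Fix $j\ge1$ and $M>0$, and let $d\to\infty$. Let $f\in\cH_j$ be nonzero with $|f|\le1$, and let $n=\lceil Md^{j/2}/\|f\|^2\rceil$.
\begin{enumerate}
\item[(a)] If $d^{j-1/4}\lesssim t\lesssim d^{j+3/4}$ and $M$ is large enough, then $\E_f\phi_{n,t}\ge1-\beta$.
\item[(b)] If $t\ll d^{j-1/4}$ or $t\gg d^{j+3/4}$, then $\limsup\E_f\phi_{n,t}\le\alpha$ for every $M$.
\end{enumerate}
\end{Theorem}

The windows for consecutive degrees meet at their endpoints, and (\ref{eq:rule}) inspects one time in each.

\section{Examples}\label{sec:ex}
Fix $q\ge4$, and let $d\ge6q^3$. Take disjoint blocks $x^{(1)},\dots,x^{(q)}$ of $m=\lfloor d/(2q^2)\rfloor$ coordinates each. Every function below lies in $\cH_q$, so $\Psi_0(f)\asymp d^{q/2}/\|f\|^2$.

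\begin{Proposition}\label{prop:ex}
Let $f$ be a nonzero multiple of one of the following polynomials, with $|f|\le1$. Then $c_q\Lambda\le n^*(f)\|f\|^2\le C_q\Lambda\log d$, where:
\begin{enumerate}
\item[(a)] $\Lambda=rd$ for $\sum_{a\le r}x^{(1)}_a\cdots x^{(q)}_a$, with $r\le m$;
\item[(b)] $\Lambda=d^{3/2}$ for $\big(\sum_{a\le m}x^{(1)}_ax^{(2)}_a\big)\,x^{(3)}_1\cdots x^{(q)}_1$;
\item[(c)] $\Lambda=r^{3/2}d$ for $\big(\sum_{a,a'\le r}x^{(1)}_{(a-1)r+a'}x^{(2)}_ax^{(3)}_{a'}\big)\,x^{(4)}_1\cdots x^{(q)}_1$, with $r^2\le m$.
\end{enumerate}
\end{Proposition}

In (a) it is optimal to search for all relevant directions. When $q=4$ and $r=m$, this gains nothing, and early stopping is optimal among all invariant tests. In (b) and (c), searching for all relevant directions would cost $d^2$ and $r^2d$. The optimal test searches for only some of them and leaves the rest to the kernel.

\section{Discussion}
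We have characterized the optimal sample size at every smooth alternative and identified the part of it that early stopping attains. The lower bound in Theorem \ref{thm:main} loses a power of the effective degree, so it does not settle the problem for rough alternatives such as general Lipschitz functions. We do not know whether this power can be replaced by a power of $\log k$. The proofs also use the exact rotation invariance of the design. Anisotropic designs, where the covariates themselves reveal preferred directions, remain open.

\section{Proof}
Standard facts are collected in Section \ref{sec:aux}. We abbreviate $\Psi=\Psi(f)$ and $\Psi_0=\Psi_0(f)$.

\subsection{Proof of Theorem \ref{thm:overlap}}
It suffices to treat even integers $p$. If $d<6k^3$, then (\ref{eq:basic}) gives $|\ip{f}{Of}|\le\|f\|^2\le108k^6/\Psi$. We therefore assume $d\ge6k^3$.

The first two steps replace one rotation by at most four independent ones. The third bounds the moments in that setting. The fourth relates this bound to $\Psi$.

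\medskip\noindent{\bf Step 1: a seminorm.}
For a closed subgroup $H\subset G$ and $O$ uniform on $H$, put $\tn{u}_H=\|\ip{u}{Ou}\|_p^{1/2}$. Write $\tn{u}=\tn{u}_G$. Then $\tn u\le\|u\|$, and $\tn{\cdot}$ is rotation invariant.

\begin{Lemma}\label{le:norm}
The functional $\tn{\cdot}$ is a seminorm, and $\tn{u}\le\tn{u}_H$.
\end{Lemma}
\begin{proof}
The operator $\Pi_H=\E O^{\otimes p}$ is the orthogonal projection onto the $H$-invariant vectors of $(L^2)^{\otimes p}$. Therefore
$$
\E\ip{u}{Ov}^p=\ip{\Pi_Hu^{\otimes p}}{\Pi_Hv^{\otimes p}} .
$$
It follows that $\tn{u}_H=\|\Pi_Hu^{\otimes p}\|^{1/p}$ and $\|\ip{u}{Ov}\|_p\le\tn u_H\tn v_H$. Expanding $\ip{u+v}{O(u+v)}$ now gives the triangle inequality. The second claim holds because the range of $\Pi_G$ lies in that of $\Pi_H$.
\end{proof}

\noindent{\bf Step 2: decoupling.}
This step is a version for rotations of decoupling by a random partition (\cite{bt}). Fix a degree $1\le q\le k$, and set
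$$
b=2q^2,\qquad m=\lfloor d/b\rfloor\ge3,\qquad\nu=\min\{q,4\}.
$$
Choose disjoint blocks of $m$ coordinates, spanning subspaces $W_1,\dots,W_b$. Let $\cD$ be the span of the products of $q$ coordinates taken from $q$ different blocks. These monomials are harmonic, mutually orthogonal and of equal norm. Hence $\cD\subset\cH_q$, and after one normalization we have the isometric identification
$$
\cD=\bigoplus_{J\subset\{1,\dots,b\},\,|J|=q}\ \bigotimes_{i\in J}W_i .
$$
A rotation of $W_i$ acts on the factor $W_i$ alone.

The self-adjoint operator $\E[O^{-1}P_\cD O]$ on $\cH_q$ commutes with $G$. By irreducibility it is a multiple $\omega I$ of the identity. Taking traces,
$$
\omega=\frac{\binom bqm^q}{N_q}\ge\Big(\frac{(b-q)m}{d+q}\Big)^q\ge\Big(1-\frac{q^2}b\Big)\Big(1-\frac{qb}d\Big)\Big(1-\frac{q^2}d\Big)\ge\frac14 .
$$
Thus $f^{(q)}=\omega^{-1}\E[O^{-1}P_\cD Of]$, and Lemma \ref{le:norm} gives
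\begin{equation}\label{eq:decouple}
\tn{f^{(q)}}\le4\sup_{O\in G}\tn{P_\cD Of}.
\end{equation}

\medskip\noindent{\bf Step 3: independent rotations.}
Let $\pi=(\pi_1,\dots,\pi_\nu)$ be an ordered tuple of distinct blocks. There are at most $b^4$ such tuples. Let $\cD_\pi\subset\cD$ be spanned by the monomials that involve all these blocks. Then $\cD_\pi=W_{\pi_1}\otimes\cdots\otimes W_{\pi_\nu}\otimes\mathcal E_\pi$, where $\mathcal E_\pi$ involves only the other blocks. We omit identity factors in tensor products of operators.

A \emph{density matrix} is a positive semidefinite matrix of trace one. For $S\in\cD_\pi$ and $1\le j<\nu$, define
$$
\Phi_{\pi,j}(S)=\max_{X,Y}\ \ip{S}{(Y^{1/2}\otimes X^{1/2})S},
$$
where $Y$ is a density matrix on $W_{\pi_1}\otimes\cdots\otimes W_{\pi_j}$ and $X$ is one on $W_{\pi_{j+1}}$.

\begin{Lemma}\label{le:moment}
For $S\in\cD_\pi$,
$$
\tn S^2\le C\sqrt p\,m^{-\nu/2}\|S\|^2+Cp\sum_{j=1}^{\nu-1}m^{-(j+1)/2}\Phi_{\pi,j}(S).
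$$
\end{Lemma}
\begin{proof}
Let $O_1,\dots,O_\nu$ be independent uniform rotations of $W_{\pi_1},\dots,W_{\pi_\nu}$. By Lemma \ref{le:norm}, it suffices to bound $\|\xi\|_p$ for $\xi=\ip S{(O_1\otimes\cdots\otimes O_\nu)S}$. Define a matrix $M_j$ on the first $j$ factors by
$$
\tr(M_jB)=\ip S{(B\otimes O_{j+1}\otimes\cdots\otimes O_\nu)S}\quad\text{for all }B,
$$
and let $h_j$ be the $L^p$ norm of $\|M_j\|_\F$. The matrix $M_\nu$ is positive semidefinite with trace $\|S\|^2$, so $h_\nu\le\|S\|^2$. Since $\xi=\tr(M_1O_1)$ has conditional mean zero given $M_1$, Lemma \ref{le:conc} gives $\|\xi\|_p\le C\sqrt{p/m}\,h_1$.

For $j<\nu$, condition on $O_{j+2},\dots,O_\nu$. The identity $\tr(M_jB)=\tr(M_{j+1}(B\otimes O_{j+1}))$ shows that $M_j$ is linear in $O_{j+1}$. The second moments in Lemma \ref{le:conc} give $\E\|M_j\|_\F^2=\|M_{j+1}\|_\F^2/m$. The Lipschitz constant of $O_{j+1}\mapsto\|M_j\|_\F$ is at most
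$$
\sup_{\|A\|_\F=\|B\|_\F=1}\ip S{(B\otimes A\otimes O_{j+2}\otimes\cdots\otimes O_\nu)S}\le\Phi_{\pi,j}(S).
$$
The last inequality is Lemma \ref{le:matrix}(a): the absolute value of the operator is $(B^\top B)^{1/2}\otimes(A^\top A)^{1/2}$, and that of its transpose has the same form. Lemma \ref{le:conc} and Minkowski's inequality now yield
$$
h_j\le m^{-1/2}h_{j+1}+C\sqrt{p/m}\,\Phi_{\pi,j}(S).
$$
Iterating over $j=1,\dots,\nu-1$ proves the lemma.
\end{proof}

\noindent{\bf Step 4: choosing the order of the blocks.}
The bound in Lemma \ref{le:moment} depends on $\pi$, and different parts of a tensor call for different tuples. We assign them by duality. The argument is modeled on the duality between dense subgraphs and fractional orientations of a graph (\cite{char}).

\begin{Lemma}\label{le:split}
Let $g$ be a rotation of $f$, and let $T=P_\cD g$. There is a decomposition $T=\sum_\pi T_\pi$ with $T_\pi\in\cD_\pi$ and $\|T_\pi\|\le\|T\|$ such that
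$$
\sum_\pi\sum_{j=1}^{\nu-1}d^{-(j+1)/2}\Phi_{\pi,j}(T_\pi)\le\frac{Cb^9(\log d)^9}{\Psi}.
$$
\end{Lemma}
\begin{proof}
The decompositions with $T_\pi\in\cD_\pi$ and $\|T_\pi\|\le\|T\|$ form a compact convex set. It is nonempty, since each monomial can be assigned to one tuple. Consider
\begin{equation}\label{eq:game}
\sum_{\pi,j}d^{-(j+1)/2}\ip{T_\pi}{(Y_{\pi,j}^{1/2}\otimes X_{\pi,j}^{1/2})T_\pi}.
\end{equation}
This continuous function is convex in the decomposition. By Lemma \ref{le:matrix}(c), it is concave in the family of density matrices $(X_{\pi,j},Y_{\pi,j})$. By the minimax theorem, it suffices to fix this family and find a decomposition for which (\ref{eq:game}) satisfies the stated bound.

\smallskip\emph{The decomposition.}
For each block $i$, add all $X_{\pi,j}$ with $\pi_{j+1}=i$ and all $Y_{\pi,1}$ with $\pi_1=i$. Let $A_i$ be the square root of the sum. Then $\tr A_i^2\le L:=4b^4$, and by Lemma \ref{le:matrix}(b), $A_i$ dominates the square root of each summand.

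Order an orthonormal eigenbasis of $A_i$ by decreasing eigenvalue. Define the \emph{size} of the $a$th eigenvector as the smallest $r\in\{1,2,4,\dots\}$ with $r\ge a$. Then:
\begin{itemize}
\item an eigenvector of size $r$ has eigenvalue at most $\sqrt{2L/r}$;
\item in each block, at most $r$ eigenvectors have size at most $r$;
\item there are at most $C\log d$ sizes, and each is at most $2m\le d$.
\end{itemize}

Products of $q$ eigenvectors from different blocks form an orthonormal basis of $\cD$. List the factors of such a product by decreasing size, breaking ties by block index. Its \emph{type} $(\pi,\br)$ records the blocks $\pi_1,\dots,\pi_\nu$ and the sizes $r_1\ge\dots\ge r_\nu$ of the first $\nu$ factors. Let $T_{\pi,\br}$ be the projection of $T$ onto the span of the products of that type, and set $T_\pi=\sum_{\br}T_{\pi,\br}$. This is an admissible decomposition.

For each type that occurs, the span is a tensor product
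$$
E_1\otimes\cdots\otimes E_\nu\otimes E' .
$$
Here $E_a$ is spanned by the eigenvectors of size $r_a$ in block $\pi_a$. The space $E'$ is spanned by the products of $q-\nu$ eigenvectors, from distinct remaining blocks, that all come after $(r_\nu,\pi_\nu)$ in the ordering.

\smallskip\emph{Comparison with $\Psi$.}
Fix a type and $j<\nu$. Put $S=T_{\pi,\br}$ and $r=r_{j+1}$. Take a singular value decomposition
$$
S=\sum_a\sqrt{\lambda_a}\,u_a\otimes v_a,\qquad u_a\in E_1\otimes\cdots\otimes E_j,\quad v_a\in E_{j+1}\otimes\cdots\otimes E_\nu\otimes E',
$$
with $\lambda_1\ge\lambda_2\ge\cdots$. Let $U$ be spanned by the eigenvectors of size at most $r$ in all blocks, so that $s_U\le2brd$. As functions, the $u_a$ are homogeneous polynomials of degree $j$, and the $v_a$ depend only on $P_Ux$.

Let $S_R$ be the sum of the first $R$ terms. It belongs to
$$
V=\mathrm{span}\{u\,v_a:\ a\le R,\ u\text{ a homogeneous polynomial of degree }j\text{ on }\R^d\}.
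$$
This space is $G_U$-invariant and has dimension at most $Rd^j$. Since $S$ is the projection of $g$ onto a space containing $S_R$,
$$
\|S_R\|^2=\ip{S_R}S=\ip{S_R}g\le\|S_R\|\,\|P_Vg\| .
$$
The definition of $\Psi(g)=\Psi$ therefore gives, for all $R\ge1$,
\begin{equation}\label{eq:topR}
\lambda_1+\dots+\lambda_R\le\frac{2b}\Psi\Big(rd+\sqrt{rRd^{j+1}}\Big).
\end{equation}
Write $\mathcal Q(\cdot)$ for the quadratic form of $Y_{\pi,j}^{1/2}\otimes X_{\pi,j}^{1/2}$.

Suppose $j\ge2$. Since $r\le d$, the second term in (\ref{eq:topR}) is the larger one, so $\lambda_R\le4b\Psi^{-1}\sqrt{rd^{j+1}/R}$. At most $d^3$ of the $\lambda_a$ are nonzero. Using $X_{\pi,j}^{1/2}\preceq A_{\pi_{j+1}}$ and $\|Y_{\pi,j}^{1/2}\|_\F=1$, we obtain
$$
\mathcal Q(S)\le\sqrt{\frac{2L}r}\,\ip S{Y_{\pi,j}^{1/2}S}\le\sqrt{\frac{2L}r}\Big(\sum_a\lambda_a^2\Big)^{1/2}\le\frac{Cb\sqrt{L\log d}}\Psi\,d^{(j+1)/2}.
$$

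Suppose $j=1$. At most $r_1$ of the $\lambda_a$ are nonzero, and $r\le r_1$. Hence (\ref{eq:topR}) gives $\|S\|^2\le4b\Psi^{-1}d\sqrt{rr_1}$. Using also $Y_{\pi,1}^{1/2}\preceq A_{\pi_1}$, we obtain
$$
\mathcal Q(S)\le\frac{2L}{\sqrt{rr_1}}\|S\|^2\le\frac{8bL}\Psi\,d .
$$

In both cases $d^{-(j+1)/2}\mathcal Q(S)\le Cb^5\log d/\Psi$. Now $\mathcal Q^{1/2}$ is a seminorm, and $T_\pi$ is a sum of at most $C(\log d)^4$ such tensors $S$. Thus $d^{-(j+1)/2}\mathcal Q(T_\pi)\le Cb^5(\log d)^9/\Psi$. Summing over at most $3b^4$ pairs $(\pi,j)$ bounds (\ref{eq:game}).
\end{proof}

\noindent{\bf Step 5: conclusion.}
Let $T$ be as in Lemma \ref{le:split}. Since $\|T\|\le\|f^{(q)}\|$, we have $d^{-\nu/2}\|T\|^2\le3/\Psi$. This follows from the first inequality in (\ref{eq:basic}) if $q\le4$, and from the second if $q>4$. Combining Lemmas \ref{le:norm}--\ref{le:split} with $m\ge d/(2b)$,
$$
\tn T^2\le b^4\sum_\pi\tn{T_\pi}^2\le\frac{Cp\,b^{15}(\log d)^9}\Psi .
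$$
By (\ref{eq:decouple}), $\tn{f^{(q)}}^2\le Cp\,q^{30}(\log d)^9/\Psi$. Finally,
$$
\|\ip f{Of}\|_p\le\|f^{(0)}\|^2+\sum_{q=1}^k\tn{f^{(q)}}^2+\sum_{\ell>k}\|f^{(\ell)}\|^2 .
$$
The first and last terms are each at most $2/\Psi$ by (\ref{eq:degree}) and (\ref{eq:basic}). This proves Theorem \ref{thm:overlap}. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}
\emph{Lower bound.}
Let $\xi=\ip f{Of}$, and suppose $\|\xi\|_p\le p\theta$ for all $p\ge1$. The likelihood ratio of a uniformly rotated alternative is
\begin{equation}\label{eq:LR}
\mathcal L=\E_O\prod_{i=1}^n\{1+y_i(Of)(x_i)\}.
\end{equation}
It satisfies
$$
\E_0\mathcal L^2=\E(1+\xi)^n\le\E e^{n|\xi|}\le1+\sum_{p\ge1}(en\theta)^p .
$$
An invariant test $\phi$ of level $\alpha$ has $\E_f\phi=\E_0\mathcal L\phi\le\alpha+(\E_0\mathcal L^2-1)^{1/2}$. Hence $n^*(f)\ge c/\theta$, and Theorem \ref{thm:overlap} supplies $\theta$.

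\medskip\noindent\emph{Upper bound.}
Put $N=\dim V$ and $w=\|P_Vf\|^2$, and choose $(U,V)$ with $s_U+\sqrt{s_UN}\le2\Psi w$. Then $w\ge1/\Psi$, so (\ref{eq:basic}) gives $\|f\|/d\le2\sqrt w$.

Let $\eta=1/(100kd)$. A volume argument gives a set $\cN\subset G$ of size at most $(3/\eta)^{d\dim U}$ such that each $O\in G$ has some $O'\in\cN$ with $\|(O-O')P_U\|_\op\le\eta$. We claim that
\begin{equation}\label{eq:net}
\|P_{O'V}Of\|^2\ge w/4 .
\end{equation}
Indeed, $Q=O^\top O'$ satisfies $\|(Q-I)P_U\|_\op=\|P_U(Q-I)\|_\op\le\eta$. Its compression to $U^\perp$ has singular values in $[1-\eta^2,1]$. Let $H$ equal the identity on $U$ and the orthogonal polar factor of this compression on $U^\perp$. Then $\|Q-H\|_\op\le3\eta$, so $\det H=1$ and $H\in G_U$. For $Q'=QH^{-1}$ we have $O'V=OQ'V$ and $\|Q'-I\|_\op\le3\eta$. By Lemma \ref{le:harm}(c) and (\ref{eq:degree}),
$$
\|P_{O'V}Of\|=\|P_VQ'^{-1}f\|\ge\sqrt w-\Big(3k\eta+\frac1{10d}\Big)\|f\|\ge\frac{\sqrt w}2 ,
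$$
which proves (\ref{eq:net}).

We use $2n$ observations and a split, self-normalized statistic of the kind studied in \cite{kr}. For $O'\in\cN$, take an orthonormal basis $\psi_1,\dots,\psi_N$ of $O'V$, and set
$$
\widehat g=\sum_{a=1}^N\Big(\frac1n\sum_{i\le n}y_i\psi_a(x_i)\Big)\psi_a,\qquad A=\sum_{i>n}y_i\widehat g(x_i),\qquad B=\Big(\sum_{i>n}\widehat g(x_i)^2\Big)^{1/2}.
$$
Reject if $A>zB$ for some $O'\in\cN$, where $z=\sqrt{2\log(|\cN|/\alpha)}$. Note that $1\le z^2\le Cs_U\log(kd)$. Under $H_0$ the $y_i$ are independent fair signs, independent of the $x_i$. Hoeffding's inequality and a union bound give level $\alpha$.

Under the alternative $g=Of$, choose $O'$ as in (\ref{eq:net}), and let $w'=\|P_{O'V}g\|^2\ge w/4$. Direct calculation gives
$$
\E\ip{\widehat g}g=w',\qquad\Var\ip{\widehat g}g\le w'/n,\qquad\E\|\widehat g\|^2\le w'+N/n .
$$
Conditioning on the first half of the sample, we get $\E A=nw'$, $\Var A\le2nw'+N$ and $\E B^2\le nw'+N$. By the inequalities of Chebyshev and Markov, the power is at least $1-\beta$ once $nw'\ge Cz\sqrt{nw'+N}$. This holds if $nw\ge C(z^2+z\sqrt N)$, and hence if $n\ge C\Psi\log(kd)$. The bound is uniform in $O$, so a random rotation of the data produces an invariant test with the same guarantees. \qed

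\subsection{Proof of Corollary \ref{cor:poly} and Corollary \ref{cor:exp}}
The left side of (\ref{eq:degree}) is at most $B(1+k)^{-\gamma}\|f\|^2$ in the first case and $Be^{-\gamma k}\|f\|^2$ in the second. Thus $k(f)\le C_{\gamma,B}d^{2/\gamma}$ and $k(f)\le C_{\gamma,B}\log d$, respectively. Apply Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:stop}}
(a) Put $K_t=\sum_\ell g_{t,\ell}^2Z_\ell$. Since $y_i^2=1$ and $Z_\ell(x,x)=N_\ell$, equation (\ref{eq:iterate}) gives
$$
D_{n,t}-\mu_{n,t}=\frac1{n^2}\sum_{i\ne i'}y_iy_{i'}K_t(x_i,x_{i'}).
$$
We have $\E K_t(x_1,x_2)^2=\Gamma_t$, which verifies the stated null variance. By Chebyshev's inequality the level is at most $\sum_{j\ge0}2^{-j-1}\alpha=\alpha$.

Under $f$ the displayed statistic has mean $\Delta=(1-1/n)\sum_\ell g_{t,\ell}^2\|f^{(\ell)}\|^2$. The variance formula for $U$-statistics gives
$$
\Var_fD_{n,t}\le\sigma_{n,t}^2+\frac{4(n-1)}{n^2}\sum_\ell g_{t,\ell}^4\|f^{(\ell)}\|^2\le\sigma_{n,t}^2+4\sigma_{n,t}\Delta ,
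$$
because $g_{t,\ell}^2\le\sqrt{\Gamma_t}\le n\sigma_{n,t}$. So, with $\rho=\Delta/\sigma_{n,t}$,
\begin{equation}\label{eq:rho}
(D_{n,t}-\mu_{n,t})/\sigma_{n,t}\ \text{ has mean }\rho\text{ and variance at most }1+4\rho .
\end{equation}

Assumption \ref{as:kernel} implies $\mu_\ell\le1/N_\ell$. Hence $g_{t,\ell}\asymp\min\{1,td^{-\ell}\}$ for each fixed $\ell$. Also $\sum_{\ell>j}N_\ell g_{t,\ell}^4\le t^4\sum_{\ell>j}N_\ell\mu_\ell^4\le t^4N_{j+1}^{-3}$. Therefore
\begin{equation}\label{eq:Gamma}
\Gamma_t\le C_j\big(d^{j-1}+d^jg_{t,j}^4+t^4d^{-3j-3}\big).
\end{equation}
At $t=d^j$ this yields $\rho\ge c_jn\|f^{(j)}\|^2/\sqrt{N_j}$.

Let $j$ attain $\Psi_0$. Then $N_j\le\Psi_0^2\le d^{2a}$, so $j\le2a$ when $d\ge C_a$. If $n\ge C_a\Psi_0$ with $C_a$ large, then $d^j\le n^2$ and $\rho$ exceeds any prescribed constant. Now (\ref{eq:rho}) and Chebyshev's inequality give the claim.

\medskip\noindent(b) Write $\xi=\ip f{Of}=\sum_\ell\xi_\ell$, where $\xi_\ell=\ip{f^{(\ell)}}{Of^{(\ell)}}$. By Lemma \ref{le:harm}(b), $\|\xi_\ell\|_2=\|f^{(\ell)}\|^2/\sqrt{N_\ell}$. Let $2\le p\le\kappa$, and consider three ranges of $\ell$.
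\begin{itemize}
\item For $\ell\le8a$, Lemma \ref{le:hyper} gives $\|\xi_\ell\|_p\le\kappa^{2\ell}/\Psi_0$.
\item For $8a<\ell\le\sqrt d$, we have $N_\ell\ge d^{\ell/2}$. The same lemma gives $\|\xi_\ell\|_p\le d^{-\ell/8}\|f^{(\ell)}\|^2\le d^{-a}\|f^{(\ell)}\|^2$.
\item For $\ell>\sqrt d$, we have $N_\ell\ge d^{\lfloor\sqrt d\rfloor/2}$. Since $|\xi_\ell|\le\|f^{(\ell)}\|^2$, we get $\|\xi_\ell\|_p\le N_\ell^{-1/p}\|f^{(\ell)}\|^2\le d^{-a}\|f^{(\ell)}\|^2$ for $d\ge C_a$.
\end{itemize}
Thus $n\|\xi\|_p\le n(2\kappa^{16a}/\Psi_0+d^{-a})\le3\varepsilon$ for all $1\le p\le\kappa$.

Expanding the product in (\ref{eq:LR}) gives the Hoeffding decomposition of $\mathcal L$ under $H_0$. Terms involving more than $\kappa$ observations are orthogonal to $F$. The nonconstant terms that remain have total squared norm
$$
\sum_{p=1}^\kappa\binom np\E\xi^p\le e^{3\varepsilon}-1 .
$$
By invariance, $\E_fF-\E_0F=\E_0[(\mathcal L-1)(F-\E_0F)]$. The Cauchy--Schwarz inequality finishes the proof.

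\medskip\noindent(c) We have $\Psi\le\min\{2\Psi_0,\Psi_1\}$. Conversely, if $U=\{0\}$, then $V$ is a finite sum of spaces $\cH_\ell$. If $\dim V>9d^4$, the ratio in (\ref{eq:psi}) exceeds $3d^2/\|f\|^2\ge\Psi_1$. Otherwise, for large $d$, only degrees $\ell\le4$ occur. Then $\|P_Vf\|^2\le\sqrt{5\dim V}/\Psi_0$, and the ratio is at least $\Psi_0/\sqrt5$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
Here $\rho\asymp M(d^jg_{t,j}^4/\Gamma_t)^{1/2}$. If $d^{j-1/4}\lesssim t\lesssim d^{j+3/4}$, each term in (\ref{eq:Gamma}) is $O(d^jg_{t,j}^4)$. So $\rho\gtrsim M$, and (a) follows from (\ref{eq:rho}).

If $t\ll d^{j-1/4}$, then $g_{t,j-1}/g_{t,j}\asymp\min\{d,d^j/t\}\gg d^{1/4}$. If $t\gg d^{j+3/4}$, then $g_{t,j+1}/g_{t,j}\asymp\min\{1,td^{-j-1}\}\gg d^{-1/4}$. The term of degree $j-1$ or $j+1$, respectively, shows that $\Gamma_t\gg d^jg_{t,j}^4$. Hence $\rho\to0$, and (\ref{eq:rho}) gives
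$$
\E_f\phi_{n,t}\le\frac{1+4\rho}{(\alpha^{-1/2}-\rho)^2}\longrightarrow\alpha ,
$$
which proves (b). \qed

\subsection{Proof of Proposition \ref{prop:ex}}
For the upper bounds, apply Theorem \ref{thm:main} with the following pairs, each of which has $f\in V$.
\begin{itemize}
\item In (a), $U$ is spanned by the $qr$ coordinates that occur, and $V=\R f$.
\item In (b), $U$ is spanned by the coordinates that occur in blocks $3,\dots,q$, and $V$ consists of their product times an arbitrary quadratic form.
\item In (c), $U$ is spanned by the $2r+q-3$ coordinates that occur in blocks $2,\dots,q$. The space $V$ is spanned by the $r^2$ monomials $x^{(2)}_ax^{(3)}_{a'}x^{(4)}_1\cdots x^{(q)}_1$ times arbitrary linear forms.
\end{itemize}

For the lower bounds, note that $f\in\cD_\pi$ with $\pi=(1,2,3,4)$. We have $\ip f{(Y^{1/2}\otimes X^{1/2})f}\le\|Y^{1/2}f\|\,\|X^{1/2}f\|$. Hence $\Phi_{\pi,j}(f)$ is at most the product of the operator norms of two flattenings of $f$: the one separating blocks $1,\dots,j$ from the rest, and the one separating block $j+1$ from the rest. For $j=1,2,3$, this bounds $\Phi_{\pi,j}(f)/\|f\|^2$ by
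$$
(r^{-1},r^{-1},r^{-1})\ \text{ in (a)},\qquad(m^{-1},1,1)\ \text{ in (b)},\qquad(r^{-3/2},r^{-1},1)\ \text{ in (c)}.
$$
Lemma \ref{le:moment} gives $\|\ip f{Of}\|_p\le C_qp\|f\|^2/\Lambda$. The lower bound argument of Section \ref{sec:pfmain} completes the proof. \qed

\subsection{Some auxiliary lemmas}\label{sec:aux}

\begin{Lemma}[Spherical harmonics, \cite{vil}]\label{le:harm}
Let $d\ge3$.
\begin{enumerate}
\item[(a)] The sequence $N_\ell$ is increasing, and $(d/\ell)^\ell\le N_\ell\le\binom{d+\ell-1}\ell\le d^\ell$ for $\ell\ge1$.
\item[(b)] The $\cH_\ell$ are inequivalent, absolutely irreducible representations of $G$. In particular, $\E\ip u{Ou}^2=\|u\|^4/N_\ell$ for $u\in\cH_\ell$.
\item[(c)] The space $\cH_\ell$ is isometric to the traceless symmetric tensors of order $\ell$, with $O$ acting as $O^{\otimes\ell}$. In particular, $\|Ou-u\|\le\ell\|O-I\|_\op\|u\|$ for $u\in\cH_\ell$.
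\end{enumerate}
\end{Lemma}

\begin{Lemma}[Concentration, \cite{meckes}]\label{le:conc}
Let $O$ be uniform on $SO(m)$, $m\ge3$. Then $\E O=0$ and $\E O_{ab}O_{a'b'}=\delta_{aa'}\delta_{bb'}/m$. If $F$ is $L$-Lipschitz for the Frobenius norm, then $\|F(O)-\E F(O)\|_p\le CL\sqrt{p/m}$ for all $p\ge1$.
\end{Lemma}

\begin{Lemma}[Hypercontractivity; see also \cite{lm}]\label{le:hyper}
If $u\in\cH_\ell$, $\ell\le d-2$ and $p\ge2$, then $\|\ip u{Ou}\|_p\le(p-1)^{2\ell}\|\ip u{Ou}\|_2$.
\end{Lemma}
\begin{proof}
With the Frobenius metric, $G$ has Ricci curvature $\varrho=(d-2)/4$ (\cite{meckes}). By the theorems of Bakry--\'Emery and Gross (\cite{bgl}), the heat semigroup at time $\log(p-1)/(2\varrho)$ is a contraction from $L^2(G)$ to $L^p(G)$. The function $\ip u{Ou}$ is a Laplace eigenfunction with eigenvalue $-\lambda$, where $\lambda=\ell(\ell+d-2)/2$. The ratio of its norms is therefore at most $(p-1)^{\lambda/(2\varrho)}\le(p-1)^{2\ell}$.
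\end{proof}

\begin{Lemma}[Matrix inequalities, \cite{bhatia}, \cite{ando}]\label{le:matrix}
Write $|Z|=(Z^\top Z)^{1/2}$.
\begin{enumerate}
\item[(a)] (Mixed Schwarz inequality) $\ip v{Zv}^2\le\ip v{|Z|v}\ip v{|Z^\top|v}$ for every square matrix $Z$.
\item[(b)] (L\"owner) If $0\preceq X\preceq Y$, then $X^{1/2}\preceq Y^{1/2}$.
\item[(c)] (Lieb, Ando) The map $(X,Y)\mapsto Y^{1/2}\otimes X^{1/2}$ is jointly concave on pairs of positive semidefinite matrices, in the positive semidefinite order.
\end{enumerate}
\end{Lemma}

\end{document}
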